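\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\mathbf p}
\newcommand{\ba}{\mathbf a}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[Stable determination of all coefficients of the JMGT equation]{Stable determination of all coefficients of the Jordan--Moore--Gibson--Thompson equation without geometric assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the inverse boundary value problem for the Jordan--Moore--Gibson--Thompson equation with Westervelt nonlinearity and six unknown space-dependent coefficients. If the nonlinear coefficient has no zeros, the Dirichlet-to-Neumann map determines all six, including the diffusivity and the sound speed, with every H\"older exponent less than one. This holds in every dimension $n\ge2$, with no convexity, non-trapping or foliation assumption, as soon as the observation time exceeds twice the largest distance to the boundary. For an arbitrary nonlinear coefficient we obtain the same exponents under the foliation condition, up to a gauge that we describe exactly. The range of exponents and the time in the first result are sharp, and H\"older stability can fail if the nonlinearity is removed. The main tool is the interaction of four Gaussian beams travelling along nearly shortest paths to the boundary.
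\end{abstract}
\maketitle

\section{Introduction and preliminaries}

The Jordan--Moore--Gibson--Thompson (JMGT) equation models sound of finite amplitude in a viscous fluid with thermal relaxation. We ask how stably its coefficients can be read off from boundary measurements. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary $\Gamma$ and outer unit normal $\nu$, and write $A_T=(0,T)\times A$. With the relaxation time normalized to one, the problem is
\begin{equation}\label{jmgt}
\begin{cases}
Lu:=(\partial_t^3+\alpha\partial_t^2-b\Delta\partial_t-c^2\Delta+\lambda\partial_t+q)u=\partial_t^2(\xi u^2)&\text{in }\Omega_T,\\
u=f&\text{on }\Gamma_T,\\
u=\partial_tu=\partial_t^2u=0&\text{at }t=0.
\end{cases}
\end{equation}
The diffusivity $b$, the sound speed $c$, the friction $\alpha$, the weak damping $\lambda$, the potential $q$ and the nonlinear coefficient $\xi$ are real functions of $x$. Waves travel along the geodesics of $g=b^{-1}dx^2$.

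Fu, Qiu, Zheng and Zhou \cite{FQZZ} treated the case where $n\ge3$ and $b,c$ are known. They proved H\"older stability, with an unspecified exponent, for $\alpha,\lambda,q$ under the foliation condition, and also for $\xi$ when $b$ is constant. They assume that $\alpha$ and $\xi$ are known on $\Gamma$, and they leave the determination of $b$ open. We remove all these restrictions and find the optimal range of exponents. When $\xi$ has no zeros, as is usual in acoustics, we also remove the foliation condition.

\subsection{Formulation of the inverse problem}
Fix a nondecreasing sequence $M=(M_j)_{j\ge0}$ with $M_0>1$. Let $\cU_K(M)$ be the set of $\pp=(b,c,\alpha,\lambda,q,\xi)\in C^\infty(\overline\Omega;\R^6)$ such that $b,c\ge1/M_0$ and each component has $C^j$ norm at most $M_j$ for $j\le K$. A constant sequence gives the a priori class of \cite{FQZZ}. Let $\cC(X)$ denote the smooth compactly supported functions on $[0,T]\times X$ that vanish near $t=0$.

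Fix an integer $s>n+2$, let $K\ge s+2$, and fix a sufficiently small $\epsilon_0>0$. For real $f\in\cC(\Gamma)$ with $\|f\|_{H^{s+2}(\Gamma_T)}\le\epsilon_0$, problem \eqref{jmgt} has a unique small solution \cite[Section 3]{FQZZ}. The Dirichlet-to-Neumann (DN) map and the measurement error are
\[
\Lambda f=(b\partial_\nu\partial_tu+c^2\partial_\nu u)|_{\Gamma_T},\qquad
\delta(\pp,\pp')=\sup_f\|\Lambda f-\Lambda'f\|_{L^2(\Gamma_T)},
\]
the supremum being over these $f$. Primes refer to the second set of coefficients, and a tilde denotes a difference, as in $\tilde b=b'-b$.

\medskip\noindent{\bf Inverse problem:} \emph{How well does $\delta(\pp,\pp')$ control $\pp'-\pp$?}

\subsection{Main assumptions and results}
Put $\rad_g\Omega=\max_{x\in\overline\Omega}d_g(x,\Gamma)$. This number is always finite.

\begin{theorem}[No geometric assumption]\label{thm1}
Let $n\ge2$, $0<R<T/2$, $k\ge0$ and $0<\mu<1$. There are $K$ and $C$ such that
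\begin{equation}\label{est1}
\|\pp'-\pp\|_{C^k(\overline\Omega)}\le C\,\delta(\pp,\pp')^\mu
\end{equation}
for all $\pp,\pp'\in\cU_K(M)$ with $\rad_g\Omega\le R$ and $|\xi|\ge1/M_0$ in $\Omega$.
\end{theorem}

For arbitrary $\xi$ we use the assumption of \cite{FQZZ}, with the foliation condition in the form of \cite{PSUZ}.

\medskip\noindent{\bf Assumption (A):} $\Gamma$ is strictly convex for $g$, and $(\overline\Omega,g)$ carries a smooth strictly convex function.
\medskip

Under (A), the supremum $\diam_g\Omega$ of the lengths of geodesics in $\overline\Omega$ is finite. Define
\[
\beta=c^2/b,\qquad\Upsilon=\alpha-\beta,\qquad\kappa=\lambda-\beta\Upsilon,\qquad\rho=q-\beta\kappa,
\]
so that $z^3+\alpha z^2+\lambda z+q=(z+\beta)(z^2+\Upsilon z+\kappa)+\rho$.

\begin{theorem}[Arbitrary nonlinear coefficient]\label{thm2}
Let $n\ge3$. Fix a smooth $b>0$ such that {\rm(A)} holds and $T>\diam_g\Omega$. For $k\ge0$ and $0<\mu<1$ there are $K$ and $C$ such that
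\begin{equation}\label{est2}
\|(\tilde b,\tilde\Upsilon,\tilde\kappa,\tilde\rho,\tilde\xi,\rho\tilde\beta,\xi\tilde\beta)\|_{C^k(\overline\Omega)}+\|\tilde\beta\|_{C^k(\Gamma)}\le C\,\delta(\pp,\pp')^\mu
\end{equation}
for all $\pp,\pp'\in\cU_K(M)$ for which the first component of $\pp$ is $b$. In particular, \eqref{est1} holds if $c'=c$, or if $|\rho|+|\xi|\ge1/M_0$. Conversely, if the left side of \eqref{est2} vanishes, then $\Lambda=\Lambda'$.
\end{theorem}

The case $b'=b$, $c'=c$ contains Theorems 1.1 and 1.2 of \cite{FQZZ}. The next result shows that Theorem \ref{thm1} is sharp in three respects.

\begin{theorem}[Sharpness]\label{thm3}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] Let $\pp\in\cU_K(M)$ have $q=0$. If $\|\tilde q\|_{L^\infty}\le C\delta(\pp,\pp')^\mu$ for all $\pp'\in\cU_K(M)$ that differ from $\pp$ only in $q$, then $\mu\le K/(K+n/2)$. So \eqref{est1} and \eqref{est2} fail for $\mu=1$.
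\item[(ii)] If $T<2\rad_g\Omega$, then $\Lambda$ does not determine $q$.
\item[(iii)] There are a strictly convex $\Omega$ and a time $T$, larger than twice its Euclidean inradius, with the following property. For no $K$ and no $\mu>0$ does an estimate $\|\tilde q\|_{L^\infty}\le C\delta(\pp,\pp')^\mu$ hold among the elements of $\cU_K(M)$ with $b=c=\alpha=1$, $\lambda=q$ and $\xi=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
In Theorems \ref{thm1} and \ref{thm2} the hypotheses on $g$ and $\xi$ concern only $\pp$, and $\pp'$ need not be close to $\pp$. Theorem \ref{thm1} allows trapped geodesics, conjugate points and a non-convex boundary. The numbers $K,C$ depend on $\Omega,T,M,s,\epsilon_0,k,\mu$, and on $R$ or $b$ respectively. They come from a compactness argument and are not explicit.
\end{remark}

\subsection{Related literature}
Besides \cite{FQZZ}, the closest results on the JMGT equation are the uniqueness theorems of Qiu, Xu, Ye and Zhou \cite{Q1,Q2}, in which the metric is known. For the Westervelt equation, Acosta, Uhlmann and Zhai \cite{AUZ} recovered the nonlinear coefficient from a weighted ray transform. Wendels \cite{We} proved H\"older stability for it, and for sound speeds near a reference speed, in dimension three under the foliation condition. We treat $\xi$ in Theorem \ref{thm2} by their method. Covi, de Hoop and Salo \cite{CHS} determined the speed and the Taylor coefficients of a memory kernel uniquely, through lens rigidity and ray transforms. The linear part of Theorem \ref{thm2} follows a similar route. The lens rigidity it needs is due to Stefanov, Uhlmann and Vasy \cite{SUV}, and we deduce it from \cite{Bo} and an identity of \cite{SU98}.

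The use of nonlinear interactions to recover a geometry goes back to Kurylev, Lassas and Uhlmann \cite{KLU}. The configuration of three nearly parallel incoming waves comes from \cite{CLOP}. Its Gaussian beam version and the use of subleading terms appear in \cite{FO}, and a calculus for quadratic interactions of beams appears in \cite{LLPT1}. H\"older estimates based on interactions are known when the metric is given \cite{LLPT2,CLZ}. Uhlmann and Zhai \cite{UZ} used nonlinearity to determine elastic wave speeds uniquely, assuming non-trapping and convexity. We know of no earlier H\"older estimate for an unknown wave speed in arbitrary geometry.

Absorbing a quadratic error by interpolation is an idea of Stefanov and Uhlmann \cite{SU09}. Our boundary determination is in the spirit of \cite{LU}, and the step of making the coefficients equal near the boundary is used in \cite{Mo}. Theorem \ref{thm3}(iii) uses the compression mechanism of \cite{Ma,KRS}; see \cite{BLOS} for instability of a different inverse problem for waves.

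Section \ref{s2} fixes conventions and collects the geometric tools. Section \ref{s3} rewrites \eqref{jmgt} as a wave equation with memory, and Section \ref{s4} constructs beams for it. Section \ref{s5} passes from the DN map to multilinear exterior data. The theorems are proved in Section \ref{s6}, and the boundary determination is in the appendix.

\section{Conventions, ray transforms and shortest geodesics}\label{s2}

\subsection{Reduction to sequences}
Suppose that \eqref{est1} or \eqref{est2} fails for some $k,\mu$. For every large $K$ we can then find $\pp,\pp'\in\cU_K(M)$ satisfying the hypotheses, and a positive number $\delta\ge\delta(\pp,\pp')$, such that the left side exceeds $K\delta^\mu$. Thus $\delta\to0$ as $K\to\infty$. The two sequences are bounded in $C^\infty$, and we pass to a subsequence along which they converge in $C^\infty$.

Until Section \ref{s63}, all objects depend on the index $K$, which we omit and take large. All constants are independent of $K$. We write
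\[
X\approx Y\quad\text{if}\quad|X-Y|=O(\delta^{\mu'})\ \text{ for every }\mu'<1,
\]
locally uniformly in all variables and parameters. To reach a contradiction, it suffices to prove that the left side of the estimate is $\approx0$.

If $h$ is bounded in $C^\infty$ on a smooth compact domain, interpolation gives
\begin{equation}\label{interp}
\|h\|_{C^j}\le C_{j,\epsilon}\|h\|_{L^2}^{1-\epsilon}\qquad(j\ge0,\ 0<\epsilon<1).
\end{equation}
So a relation $\approx$ between functions bounded in $C^\infty$ may be differentiated, and it may be checked in $L^2$.

\begin{lemma}\label{coef}
Let $X(\sigma)\sim\sum_{l\ge0}X_l\sigma^{d-l}$ as $\sigma\to\infty$, in a normed space and uniformly in $K$. Suppose that $\|X(\sigma)\|\le\epsilon\sigma^{d'}$ for large $\sigma$, where $d'>d$ is fixed and $\epsilon\approx0$. Then $X_l\approx0$ for every $l$.
\end{lemma}
\begin{proof}
For $\mu'<1$ and any $r$ we have $\|\sum_{l<r}X_l\sigma^{-l}\|\le C(\delta^{\mu'}\sigma^{d'-d}+\sigma^{-r})$. Evaluate at $\sigma=j\sigma_0$, $j=1,\dots,r$, where $\sigma_0=\delta^{-\mu'/(r+d'-d)}$. Inverting the Vandermonde matrix gives $\|X_l\|\le C\sigma_0^{l-r}$. The exponent $\mu'(r-l)/(r+d'-d)$ can be taken arbitrarily close to one.
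\end{proof}

\subsection{The weighted ray transform}
Let $n\ge3$ and assume (A). For a smooth weight $W:S\overline\Omega\to GL(d,\mathbb C)$ on the unit sphere bundle and $h\in C^\infty(\overline\Omega;\mathbb C^d)$, let $\mathcal I_Wh=\int W(\gamma,\dot\gamma)h(\gamma)\,dt$, the integral being over maximal geodesics $\gamma$. Bohr \cite[Theorem 5.1]{Bo} proved that
\begin{equation}\label{bohr}
\|h\|_{L^2}\le C\|h\|_{C^2}^{1-\mu_1}\|\mathcal I_Wh\|_{L^2}^{\mu_1},
\end{equation}
where $C$ and $\mu_1\in(0,1)$ are uniform when $W$ and $W^{-1}$ are bounded in $C^\infty$. If $h$ is bounded in $C^\infty$ too, then \eqref{interp} yields $\|h\|_{L^2}^{\mu_1+\epsilon(1-\mu_1)}\le C_\epsilon\|\mathcal I_Wh\|_{L^2}^{\mu_1}$. Hence
\begin{equation}\label{xray}
\mathcal I_Wh\approx0\quad\Longrightarrow\quad h\approx0.
\end{equation}

\subsection{Admissible geodesics}
Let $g$ be a complete conformally Euclidean metric on $\R^n$. For $\theta\in\mathbb S^{n-1}$, let $\gamma_{x,\theta}$ be the unit speed geodesic that leaves $x$ in the direction $\theta$. Call $(x,\theta,\ell)$ \emph{admissible} if $0<\ell<T/2$, $\gamma_{x,\theta}(\ell)\notin\overline\Omega$, and $\ell$ is less than the cut time of $\gamma_{x,\theta}$. The cut time is continuous, so admissibility is an open condition. Minimizing geodesics are unique before the cut time, so an admissible triple satisfies
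\begin{equation}\label{cut}
\gamma_{x,\theta}(t)\ne\gamma_{x,\theta'}(t)\qquad\text{for }\theta'\ne\theta,\ 0<t\le\ell.
\end{equation}

\begin{lemma}\label{adm}
Let $x\in\overline\Omega$ and $d=d_g(x,\Gamma)<T/2$. Let $\theta$ be the direction of a shortest geodesic from $x$ to $\Gamma$, with $\theta=\nu$ if $x\in\Gamma$. Then $(x,\theta,d+\epsilon)$ is admissible for small $\epsilon>0$.
\end{lemma}
\begin{proof}
The geodesic meets $\Gamma$ orthogonally. So $\gamma_{x,\theta}(d+2\epsilon)$ lies outside $\overline\Omega$, at distance $2\epsilon$ from $\Gamma$. Every path from $x$ to this point meets $\Gamma$, and therefore has length at least $d+2\epsilon$. Thus the cut time is at least $d+2\epsilon$.
\end{proof}

\section{The forward problem in second order form}\label{s3}

Put $m=1/b$. On $\cC$, the operator $\partial_t+\beta$ has the inverse $u\mapsto\int_0^te^{-\beta(t-t')}u(t')\,dt'$. So \eqref{jmgt} is equivalent to
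\begin{equation}\label{second}
Pu=N(u^2),\qquad P=V-\Delta,
\end{equation}
where $V=V(x,\partial_t)$ and $N=N(x,\partial_t)$ have the symbols
\begin{equation}\label{VN}
V(z)=m\Bigl(z^2+\Upsilon z+\kappa+\frac\rho{z+\beta}\Bigr),\qquad N(z)=\frac{m\xi z^2}{z+\beta}.
\end{equation}
Also $\Lambda f=B\partial_\nu u$, with $B=b(\partial_t+\beta)$. If the left side of \eqref{est2} vanishes, then $V=V'$, $N=N'$, and $B=B'$ on $\Gamma$. This proves the converse statement in Theorem \ref{thm2}.

To put both equations in one linear family, we use the common denominator $J=(\partial_t+\beta)^{-1}(\partial_t+\beta')^{-1}$ and write
\begin{equation}\label{family}
V=m\partial_t^2+\sum_{l=1}^4v_l\,\partial_t^{4-l}J,\qquad N=\sum_{l=1}^2\eta_l\,\partial_t^{4-l}J.
\end{equation}
We call any smooth real $\ba=(m,v_1,\dots,v_4,\eta_1,\eta_2)$ with $m>0$ a \emph{medium}, whether or not it comes from \eqref{jmgt}. The operator $J$ stays fixed when we modify a medium. We set $v_0=m$ and $\eta_3=\eta_4=0$. For the medium of $\pp$ we have $\eta_1=m\xi$.

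\begin{lemma}\label{alg}
Theorems \ref{thm1} and \ref{thm2} follow if the media of $\pp,\pp'$ satisfy $\ba\approx\ba'$ on $\overline\Omega$, and $\tilde\beta\approx0$ on $\Gamma$.
\end{lemma}
\begin{proof}
By \eqref{family}, the Laurent coefficients of $V(z)$ and $N(z)$ at infinity are linear in $\ba$, with bounded coefficients. By \eqref{VN},
\[
bV=z^2+\Upsilon z+\kappa+\rho z^{-1}-\rho\beta z^{-2}+\cdots,\qquad bN=\xi z-\xi\beta+\cdots.
\]
So the differences of $b,\Upsilon,\kappa,\rho,\rho\beta,\xi,\xi\beta$ are $\approx0$, and \eqref{est2} follows. If $c'=c$ or $|\rho|+|\xi|\ge1/M_0$, we get $\tilde\beta\approx0$. Finally, $\pp$ is a smooth function of $(b,\beta,\Upsilon,\kappa,\rho,\xi)$.
\end{proof}

The operator $P$ differs from $m\partial_t^2-\Delta$ by $v_1\partial_t$ and a bounded Volterra operator in $t$. The energy estimate and Gr\"onwall's inequality therefore apply as for the wave equation. Differentiating in $t$ and using elliptic regularity, we see that $Pu=F$, $u|_{\Gamma_T}=f$ has a unique solution in $\cC(\overline\Omega)$ for data in $\cC$. For each $j$ there is $j'$ such that
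\begin{equation}\label{wp}
\|u\|_{C^j}\le C(\|F\|_{C^{j'}}+\|f\|_{C^{j'}}).
\end{equation}
The same holds on $\R^n$ for media that are constant for large $|x|$. There we write $u=P^{-1}F$, and $\|u\|_{H^1(\R^n_T)}\le C\|F\|_{L^2(\R^n_T)}$. The speed of propagation for $g=m\,dx^2$ is one.

We use the pairing
\[
[u,w]=\int_0^T\!\!\int u(t,x)\,w(T-t,x)\,dx\,dt,
\]
and its analogue $[\cdot,\cdot]_\Gamma$ on $\Gamma_T$. It is the value at $T$ of a convolution in time. Hence $V$ and $N$ are symmetric for it, and so is $P$ on $\R^n$.

\section{Construction of Gaussian beam solutions}\label{s4}

In this section the media are defined on $\R^n$. Put $\mathsf p(d\varphi)=\nabla\varphi\cdot\nabla\varphi-m\varphi_t^2$. A \emph{ray} is a curve $(t,\gamma(t))$, where $\gamma$ is a unit speed geodesic. A \emph{phase} of frequency $\omega\in\R\setminus\{0\}$ is a smooth function $\varphi$ near the ray such that $\mathsf p(d\varphi)$ vanishes to infinite order on the ray,
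\[
\varphi=0\ \text{ and }\ d\varphi=\omega(dt-m\dot\gamma\cdot dx)\ \text{ on the ray},\qquad\Im\varphi\ge C^{-1}|x-\gamma(t)|^2.
\]
By \cite{Ra} or \cite[Chapter 2]{KKL}, for any $t_*$ there is a phase with
\begin{equation}\label{init}
\varphi(t_*,x)=-\omega\,m(x_*)\dot\gamma(t_*)\cdot(x-x_*)+i|x-x_*|^2,\qquad x_*=\gamma(t_*).
\end{equation}
Its Taylor coefficients along the ray solve ordinary differential equations, so they are unique and depend smoothly on the data. If $\varphi$ is a phase, so are $2\varphi$ and $-\bar\varphi$.

A function is \emph{negligible} if it is $O(\sigma^{-\infty})$ in $C^\infty$ as $\sigma\to\infty$. A \emph{packet of order $d$} on a ray is a function
\[
u=e^{i\sigma\varphi}a+\text{negligible},\qquad a\sim\sum_{l\ge0}\sigma^{d-l}a^{(l)},
\]
where $a$ is supported near the ray and vanishes near $t=0$. Its \emph{principal amplitude} $a_u$ is the restriction of $a^{(0)}$ to the ray. A packet \emph{at a point} $p$ is defined in the same way, except that we require $\varphi(p)=0$, $d\varphi(p)$ real, $\varphi_t(p)\ne0$ and $\Im\varphi\ge C^{-1}|(t,x)-p|^2$.

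\begin{lemma}\label{packet}
Let $F$ be a packet of order $d$.
\begin{enumerate}
\item[(a)] $\partial_t^{4-l}JF$ is a packet of order $d+2-l$, with principal amplitude $(i\varphi_t)^{2-l}a_F$.
\item[(b)] If $F$ lives on a ray, then $u=P^{-1}F$ is a packet of order $d-1$, and
\begin{equation}\label{transport}
i\Bigl(2m\omega\frac d{dt}+m\varphi_{tt}-\Delta\varphi+\omega v_1\Bigr)a_u=a_F,\qquad a_u(0)=0.
\end{equation}
\item[(c)] If $F$ lives at a point where $\mathsf p(d\varphi)\ne0$, then $P^{-1}F$ is a packet of order $d-2$ at that point, with principal amplitude $a_F/\mathsf p(d\varphi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\varphi_t\ne0$, the operator $i\sigma\varphi_t+\partial_t+\beta$ can be inverted as a formal series in $\sigma^{-1}$. The error is negligible, and stays so under $(\partial_t+\beta)^{-1}$. This proves (a). It follows that, on amplitudes,
\[
e^{-i\sigma\varphi}Pe^{i\sigma\varphi}\sim\sigma^2\mathsf p(d\varphi)+i\sigma(2m\varphi_t\partial_t-2\nabla\varphi\cdot\nabla+m\varphi_{tt}-\Delta\varphi+v_1\varphi_t)+\sum_{l\ge0}\sigma^{-l}R_l,
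\]
where the $R_l$ are differential operators. In case (c) we solve for the amplitude by repeated division by $\mathsf p(d\varphi)$. In case (b), the vector field in the second term equals $2m\omega\,d/dt$ on the ray. So the Taylor coefficients of the $a^{(l)}$ along the ray solve successive linear ordinary differential equations, which we solve with zero initial values. Borel summation gives an approximate solution with a negligible error, and \eqref{wp} finishes the proof.
\end{proof}

A \emph{beam} is a solution $u=P^{-1}(\sigma\chi e^{i\sigma\varphi})$. Here $\chi\ge0$ is a bump function with small support, centred at a point $(t_*,\gamma(t_*))$ with $0<t_*<T$ and $\gamma(t_*)\notin\overline\Omega$. A beam has order zero. By \eqref{transport}, $a_u$ vanishes before the source and is bounded away from zero after it.

\begin{lemma}\label{compare}
Let $\ba=\ba'$ outside $\Omega$, and let $u,u'$ be the beams with the same source. Let $I_l=\frac12\int(\tilde v_l/m)(\gamma(t))\,dt$, the integral being from the source to the point considered.
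\begin{enumerate}
\item[(a)] $-P^{-1}(\tilde m\partial_t^2u)$ has order $1$ and principal amplitude $-i\omega I_0a_u$.
\item[(b)] If $\tilde m=0$, then $a_{u'}=e^{-I_1}a_u$.
\item[(c)] If $l\ge2$ and $\tilde v_0=\dots=\tilde v_{l-1}=0$, then $u'-u$ has order $1-l$ and principal amplitude $-(i\omega)^{1-l}I_la_u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply variation of constants in \eqref{transport}. For (c), use $P(u'-u)=-\tilde Vu'$ and Lemma \ref{packet}(a).
\end{proof}

We will integrate products of packets by stationary phase \cite[Theorem 7.7.5]{Ho}. Suppose that $\Phi(p)=0$, $d\Phi(p)=0$ and $\Im\Phi''(p)>0$, and that $a$ is supported near $p\in\R^j$. Then $\int e^{i\sigma\Phi}a$ has a full expansion in the powers $\sigma^{-j/2-l}$, with first coefficient $\det(\Phi''(p)/2\pi i)^{-1/2}a(p)$. All our expansions are uniform in $K$ and over compact families of rays.

\section{Linearization and reduction to exterior measurements}\label{s5}

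\subsection{Taylor coefficients of the DN map}
Let $E^j=\bigcap_{i\le j}C^i([0,T];H^{j-i}(\Omega))$. By \cite[Section 3]{FQZZ}, the solution of $Lu=F$, $u|_{\Gamma_T}=f$, with zero initial values and compatible data, satisfies
\begin{equation}\label{Ewp}
\|u\|_{E^{j+2}}+\|\partial_\nu u\|_{H^1(0,T;L^2(\Gamma))}\le C(\|F\|_{E^j}+\|f\|_{H^{j+2}(\Gamma_T)}),\qquad 0\le j\le s.
\end{equation}
Since $E^{s+2}$ is an algebra, \eqref{jmgt} takes the form $u=u_{\rm lin}+\mathcal K(u,u)$, where $\mathcal K$ is a bounded bilinear map on the closure of $\cC(\overline\Omega)$ in $E^{s+2}$. Hence for small $f$ there is a uniformly convergent expansion $\Lambda f=\sum_{j\ge1}\Lambda^{(j)}(f,\dots,f)$. Apply Lemma \ref{coef} to $(\Lambda-\Lambda')(f/\sigma)$ and polarize. This gives
\begin{equation}\label{taylor}
\|\Lambda^{(j)}-\Lambda'^{(j)}\|\approx0,\qquad j=1,2,3,
\end{equation}
in the norm of multilinear maps from $H^{s+2}$ to $L^2$. We extend these maps complex linearly.

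For any medium, \eqref{second} can be solved as a formal power series in the Dirichlet data. Let $\cN^{(j)}$ be the $j$-linear term of $\partial_\nu u|_{\Gamma_T}$. For the medium of $\pp$ we have $\Lambda^{(j)}=B\cN^{(j)}$. Write $\ba\sim\ba'$ if, for some fixed $r$,
\[
\|\cN^{(j)}-\cN'^{(j)}\|\approx0\quad\text{as multilinear maps from }C^r\text{ to }L^2,\qquad j=1,2,3.
\]
By \eqref{wp} and the resolvent identity, $\ba''\approx\ba'$ implies $\ba''\sim\ba'$ for media bounded in $C^\infty$. We will use this repeatedly in the following form. \emph{Once a part of $\ba'-\ba$ is known to be $\approx0$, we may subtract it from $\ba'$ without losing the relation $\ba\sim\ba'$.}

\begin{proposition}[Boundary determination]\label{bdry}
We have $\tilde\beta\approx0$ on $\Gamma$, and $\ba\sim\ba'$. Moreover, there is a medium that equals $\ba$ near $\Gamma$ and whose difference from $\ba'$ is $\approx0$ in every $C^j(\overline\Omega)$.
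\end{proposition}

The proof is in the appendix. From now on $\ba'$ denotes this new medium. Extend $\ba,\beta,\beta'$ to $\R^n$ so that they are constant for large $|x|$ and converge in $C^\infty$, with $m$ bounded below. If $b$ is fixed, use a fixed extension of $m$. Put $\ba'=\ba$ outside $\Omega$. By Lemma \ref{alg}, it remains to prove that $\ba\approx\ba'$.

\subsection{Exterior measurements}
For $F_0,\dots,F_3\in\cC(\R^n\setminus\overline\Omega)$, put $u_j=P^{-1}F_j$ and
\[
Q_1=[F_0,u_1],\qquad Q_2=[u_0,N(u_1u_2)],\qquad Q_3=\sum[Nu_0,u_iP^{-1}N(u_ju_k)].
\]
The sum is over the three cyclic permutations $(i,j,k)$ of $(1,2,3)$.

\begin{lemma}\label{ext}
There are a fixed $r$ and numbers $\epsilon\approx0$ such that $|Q_j-Q_j'|\le\epsilon\prod_{i=0}^j\|F_i\|_{C^r}$ for $j=1,2,3$ and all sources supported in a fixed bounded set.
\end{lemma}
\begin{proof}
Let $\|F\|_{C^r}\le1$, with $r$ large. Solve $PU=N(U^2)+\varsigma F$ on $\R^n$ as a power series in $\varsigma$ modulo $\varsigma^4$, and define $U'$ likewise. Up to constant factors, the $Q_j$ are the polarized coefficients of $[F_0,U]$.

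Let $\hat U$ equal $U$ outside $\Omega$, and inside $\Omega$ let it be the formal solution for $\ba'$ with Dirichlet data $U|_{\Gamma_T}$. It is continuous across $\Gamma$. Since $\ba\sim\ba'$, the coefficients of the jump $G$ of its normal derivative are $\approx0$ in $L^2(\Gamma_T)$. The difference $Z=\hat U-U'$ solves
\[
P'Z=N'((\hat U+U')Z)+G\,dS_\Gamma.
\]
Pairing with $w=P'^{-1}H$ gives $[Z,H]=[(\hat U+U')Z,N'w]+[G,w]_\Gamma$. Here
\[
\|N'w\|_{L^2}+\|w\|_{L^2(\Gamma_T)}\le C\|w\|_{H^1}\le C\|H\|_{L^2}.
\]
The series $\hat U+U'$ has bounded coefficients and no constant term. By induction on the power of $\varsigma$, the coefficients of $Z$ are therefore $\approx0$ in $L^2$. Since $Z=U-U'$ on the support of $F_0$, polarization gives the claim.
\end{proof}

For beam sources we thus have $|Q_j-Q_j'|\le\epsilon\sigma^{d'}$ with $\epsilon\approx0$ and $d'$ fixed, as required in Lemma \ref{coef}. Also, $Q_j=Q_j'$ for the limiting media.

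\subsection{Linearization in the leading coefficient}
Suppose we know that $m$ and $m'$ have the same limit. Let $\ba''$ be $\ba'$ with $m'$ replaced by $m$. Let $\dot Q_j$ be the sum of the expressions obtained from $Q_j''$ by replacing one occurrence of $P''^{-1}$, including those that define the $u_i$, by $-P''^{-1}\tilde m\partial_t^2P''^{-1}$. For beam sources, \eqref{wp} and the resolvent identity give
\[
Q_j'=Q_j''+\dot Q_j+O(\sigma^r\|\tilde m\|_{C^r}^2)
\]
with $r$ fixed. Put $\delta_*=\delta+\|\tilde m\|_{L^\infty}^2$, which tends to zero, and let $\approx_*$ be the relation defined by $\delta_*$. By \eqref{interp}, $\|\tilde m\|^2_{C^r}\approx_*0$. Whenever the expansions exist, Lemma \ref{coef} therefore shows that
\begin{equation}\label{lin}
\text{every coefficient in the expansion of }Q_j''+\dot Q_j-Q_j\text{ is }\approx_*0.
\end{equation}
If we deduce that $\tilde m\approx_*0$, then $\delta_*\le\delta+C\delta_*^{4/3}$, and so $\delta_*\le2\delta$. Thus
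\begin{equation}\label{absorb}
\tilde m\approx_*0\quad\Longrightarrow\quad\tilde m\approx0.
\end{equation}

\section{Proof of the main theorems}\label{s6}

\subsection{Proof of Theorem \ref{thm1}}
Admissibility now refers to the limit of $g$. We consider only points $x$ in a fixed neighbourhood of $\overline\Omega$ where $|\eta_1|$ is bounded below. Since $R<T/2$, Lemma \ref{adm} gives an admissible triple at every $x\in\overline\Omega$.

\medskip\noindent{\bf Step 1. Interaction of four beams.}
For orthonormal vectors $e,e'$, put $\theta(\phi)=e\cos\phi+e'\sin\phi$ and
\[
\theta_0=\theta(\phi),\qquad\theta_1=e,\qquad\theta_2=\theta(\tau),\qquad\theta_3=\theta(-\tau).
\]
Here $|\phi|\le\phi_0<\pi$, and $\tau>0$ is small in terms of $\phi_0$. In each application $\tau$ is independent of $K$ and $\sigma$. Define
\[
\omega_*=\frac{1+\cos\phi}{2(1-\cos\tau)},\qquad\omega_0=1,\qquad\omega_1=1-2\omega_*,\qquad\omega_{2,3}=\omega_*\mp\frac{\sin\phi}{2\sin\tau}.
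\]
Then
\begin{equation}\label{res}
\omega_1+\omega_2+\omega_3=\omega_0,\qquad\sum_{j=0}^3\omega_j\theta_j=0.
\end{equation}
As $\tau\to0$, we have $\omega_*\asymp\tau^{-2}$ and $(\omega_1,\omega_2,\omega_3)=\omega_*((-2,1,1)+O(\tau))$. So $\omega_j\ne0$ and $\omega_j+\omega_k\ne0$ for $1\le j,k\le3$. For $1\le j<k\le3$, put $D_{jk}=\omega_j\omega_k(1-\theta_j\cdot\theta_k)$. Up to factors $1+O(\tau)$, we have $D_{23}=2\omega_*^2\tau^2$ and $D_{12}=D_{13}=-\omega_*^2\tau^2$. Therefore
\begin{equation}\label{S}
S_1:=\sum_{j<k}\frac{\omega_j+\omega_k}{D_{jk}}=\frac{3+O(\tau)}{\omega_*\tau^2}\ne0,\qquad S_0:=\sum_{j<k}\frac1{D_{jk}}=O(\tau^2)\,S_1.
\end{equation}

Suppose that the triples $(x,\theta_j,\ell_j)$ are admissible, with $\ell_1=\ell_2=\ell_3$. Let $u_j$ be a beam of frequency $\omega_j$ along $\gamma_{x,\theta_j}(T/2-t)$, with source at time $T/2-\ell_j$. All four rays pass through $p=(T/2,x)$.

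In $Q_3$ the beam $u_0$ is reversed in time. It then lives on $\gamma_{x,\theta_0}(t-T/2)$, up to time $T/2+\ell_0$. Apply \eqref{cut} to $\theta_0$ and $-\theta_j$ for $t>T/2$, and to $\theta_j$ and $-\theta_0$ for $t<T/2$. This shows that the reversed beam meets $u_j$, $j=1,2,3$, only at $p$. By \eqref{cut} again, no two of $u_1,u_2,u_3$ meet before $p$. The crossings at $p$ are transversal, so these properties of the limiting metric persist for large $K$, locally uniformly in the triples.

Thus only a neighbourhood of $p$ contributes to $Q_3$. By causality we may cut off $u_ju_k$ shortly after time $T/2$, which makes it a packet at $p$. At $p$ we have $d\varphi_j=\omega_j(dt+\sqrt m\,\theta_j\cdot dx)$, so
\[
\mathsf p(d\varphi_j+d\varphi_k)=-2mD_{jk}\ne0,
\]
and Lemma \ref{packet}(a),(c) apply. The total phase $\varphi_0(T-t,\cdot)+\varphi_1+\varphi_2+\varphi_3$ is stationary at $p$ by \eqref{res}, and its imaginary part has a positive Hessian. Hence
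\begin{equation}\label{Q3}
Q_3\sim\sigma^{-(n+1)/2}\sum_{l\ge0}A_l\sigma^{-l},\qquad A_0=C_*S_1\frac{\eta_1(x)^2}{2m(x)}\prod_{j=0}^3a_{u_j}(p),
\end{equation}
where $C_*\ne0$ depends only on the phases. In particular, $|A_0|$ is bounded below.

\medskip\noindent{\bf Step 2. The limits of $m$ and $m'$ agree.}
In this step all objects are the limiting ones, so $Q_3=Q_3'$. Suppose that $\tilde m\not\equiv0$. Let $x_*$ be a point of $\supp\tilde m$ at the least $g$-distance $d_*$ from $\Gamma$. The metrics agree outside $\Omega$ and on $\{d_g(\cdot,\Gamma)\le d_*\}$. So a shortest $g$-geodesic $\gamma_*$ from $x_*$ to $\Gamma$ is also a shortest $g'$-geodesic. By Lemma \ref{adm} it gives a triple $(x_*,\theta_*,\ell)$ that is admissible for both metrics.

For $(x,\theta)$ near $(x_*,\theta_*)$, let $\hat\gamma_{x,\theta}$ be the $g'$-geodesic that agrees with $\gamma_{x,\theta}$ near $t=\ell$. Put $\Psi(x,\theta)=\hat\gamma_{x,\theta}(0)$. Use the sources of Step 1 with $\phi=0$, $\ell_j=\ell$ and $\theta_0=\theta_1=\theta$. The beams $u_j'$ live on the rays $\hat\gamma_{x,\theta_j}(T/2-t)$.

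The rays of $u_1',u_2',u_3'$ are distinct, so any two of them cross at finitely many points, always transversally. At a crossing, $d\varphi_j'+d\varphi_k'$ is a sum of two non-parallel null covectors, so it is not null. Its time component is $\omega_j+\omega_k\ne0$. By Lemma \ref{packet}, $P'^{-1}N'(u_j'u_k')$ is a sum of packets at the crossings. Now $Q_3'=Q_3$ is not negligible, by \eqref{Q3}. Hence the rays of $u_1',u_2',u_3'$ and the reversed ray of $u_0'$ have a common point.

By \eqref{cut} for $g'$, the ray of $u_1'$ and the reversed ray of $u_0'$ meet only at time $T/2$. Therefore $\Psi(x,\theta_2)=\Psi(x,\theta_1)$. Since $e'$ and the small angle $\tau$ are arbitrary, $\Psi=\Psi(x)$ does not depend on $\theta$.

It follows that $\Psi(\gamma_{x,\theta}(t))=\hat\gamma_{x,\theta}(t)$ for small $t$. So $d\Psi$ maps an open set of $g$-unit vectors to $g'$-unit vectors, and $\Psi^*g'=g$. Thus $\Psi$ is a Euclidean conformal map on a ball around $x_*$. Such a map is real analytic: it is holomorphic or antiholomorphic if $n=2$, and Liouville's theorem applies if $n\ge3$.

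For small $t>0$, the geodesics that start near $\gamma_*(t)$ in directions near $\theta_*$ stay, until they reach the source, in the region where $g=g'$. So $\Psi$ is the identity near $\gamma_*(t)$, and by analyticity on the whole ball. Then $m=m'$ near $x_*$, a contradiction.

\medskip\noindent{\bf Step 3. Stability for $m$.}
We return to the sequence. A \emph{chart} is a product of a ball, a small spherical cap and a single length $\ell$, whose closure consists of admissible triples. On a chart put
\[
I_l(x,\theta)=\frac12\int_0^\ell(\tilde v_l/m)(\gamma_{x,\theta}(t))\,dt.
\]
These functions are bounded in $C^\infty$. The integrand vanishes near $t=\ell$, so the geodesic vector field $X$ satisfies
\begin{equation}\label{XI}
XI_l=-\tilde v_l/(2m).
\end{equation}

In the rest of this step, $\approx$ stands for $\approx_*$. By Lemma \ref{compare}(a), inserting $\tilde m\partial_t^2$ in a beam raises the order by one. By Lemma \ref{packet}(c), inserting it in the inner $P''^{-1}$ does not. So the first two coefficients in \eqref{lin}, for $j=3$, are
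\[
-iA_0''\sum_{j=0}^3\omega_jI_0(x,\theta_j)\qquad\text{and}\qquad A_0''-A_0+o(1).
\]
The $o(1)$ comes from $\dot Q_3$, which is linear in $\tilde m\to0$. The second coefficient shows that $|A_0''|$ is bounded below. The first then gives
\begin{equation}\label{rel0}
\sum_{j=0}^3\omega_jI_0(x,\theta_j)\approx0.
\end{equation}
Here $\theta_0$ may belong to a different chart from $\theta_1,\theta_2,\theta_3$.

First work in one chart. Fix $e,e',\tau$, and write $I_0(x,\theta_j)=E+Y\cdot\theta_j$ for $j=1,2,3$, with $Y$ in the plane of $e,e'$. By \eqref{res} and \eqref{rel0}, $I_0(x,\theta(\phi))\approx-E+Y\cdot\theta(\phi)$ for $\phi$ near $0$. Taking $\phi=0$ gives $E\approx0$. Hence $(\partial_\phi^2+1)I_0(x,\theta(\phi))\approx0$ at $\phi=0$. Since $e,e'$ are arbitrary, the extension of $I_0(x,\cdot)$ that is homogeneous of degree one has Hessian $\approx0$. Let $Z(x)$ be its gradient at the centre of the cap. Then
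\begin{equation}\label{Z}
I_0(x,\theta)\approx Z(x)\cdot\theta\qquad\text{on the chart}.
\end{equation}

Next consider two charts over the same point, with vector fields $Z$ and $\hat Z$. Take $\theta_1$ in the first cap. Let $\theta_0$ run through a basis of $\R^n$ contained in the second cap and avoiding $-\theta_1$, and take $\tau$ small. Then \eqref{res}, \eqref{rel0} and \eqref{Z} give $\hat Z\cdot\theta_0\approx Z\cdot\theta_0$. So $\hat Z\approx Z$.

Cover $\overline\Omega$ by finitely many charts. A partition of unity now gives one vector field $Z$, bounded in $C^\infty(\overline\Omega)$, for which \eqref{Z} holds in every chart. For $x\in\Gamma$ we may use a chart with $\theta$ near $\nu$ and $\ell$ small, where $I_0(x,\cdot)=0$. Hence $Z\approx0$ on $\Gamma$.

Put $Y=Z/\sqrt m$, and let $D$ be the Levi-Civita connection of $g$. By \eqref{XI} and \eqref{Z}, $g(D_vY,v)\approx-\tilde m/(2m)$ for $g$-unit vectors $v$ in a cap. A quadratic form is determined by its values on a cap, so
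\begin{equation}\label{lie}
\mathcal L_Yg\approx-(\tilde m/m)\,g\qquad\text{on }\overline\Omega.
\end{equation}
Since $g=m\,dx^2$, the trace-free part of \eqref{lie} reads $\partial_iY^j+\partial_jY^i-\frac2n(\operatorname{div}Y)\delta_{ij}\approx0$. Taking the divergence, we obtain
\[
\Delta Y+(1-\tfrac2n)\nabla\operatorname{div}Y\approx0\ \text{ in }\Omega,\qquad Y\approx0\ \text{ on }\Gamma.
\]
This Dirichlet problem is coercive for $n\ge2$, so $Y\approx0$. Now \eqref{lie} gives $\tilde m\approx_*0$, and \eqref{absorb} gives $\tilde m\approx0$ in the original sense. We replace $m'$ by $m$.

\medskip\noindent{\bf Step 4. The remaining coefficients.}
The two media now have the same phases. We treat $l=1,\dots,4$ in turn. After replacement, we may assume that $\tilde v_j=\tilde\eta_j=0$ for $1\le j<l$. We claim that
\begin{equation}\label{rell}
\sum_{j=0}^3\omega_j^{1-l}I_l(x,\theta_j)\approx c_l\,y_l(x),
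\end{equation}
where
\[
c_1=1,\quad y_1=\log\bigl((\eta_1'/\eta_1)^2\bigr),\qquad c_l=1+S_0/S_1,\quad y_l=\tilde\eta_l/\eta_1\quad(l\ge2).
\]

For $l=1$, Lemma \ref{compare}(b) and \eqref{Q3} give $A_0'=A_0(\eta_1'/\eta_1)^2\exp(-\sum_jI_1(x,\theta_j))$. Lemma \ref{coef} gives $A_0'\approx A_0$. So $|\eta_1'|$ is bounded below, $y_1$ is bounded in $C^\infty$, and \eqref{rell} holds.

For $l\ge2$ we compare the factors of $Q_3'$ and $Q_3$. By Lemma \ref{compare}(c), the beam $u_j$ changes by the relative amount $-(i\sigma\omega_j)^{1-l}I_l(x,\theta_j)$. The inner $P^{-1}$ changes only at relative order $\sigma^{-l}$. If $l\ge3$, then $N'=N$. If $l=2$, the outer $N$ changes by the relative amount $y_2/(i\sigma\omega_0)$, and the inner $N$ by $y_2/(i\sigma(\omega_j+\omega_k))$. The three terms of $Q_3$ have the weights $(\omega_j+\omega_k)/D_{jk}$. So the first coefficient that can differ is
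\[
A_{l-1}'-A_{l-1}=-i^{1-l}A_0\Bigl(\sum_{j=0}^3\omega_j^{1-l}I_l(x,\theta_j)-c_ly_l(x)\Bigr),
\]
and Lemma \ref{coef} gives \eqref{rell}.

Now use \eqref{rell} in one chart, with $\phi=0,\tau,-\tau$. This is a linear system for the three numbers $I_l(x,\theta_j)$, $j=1,2,3$. For $l=1$ its matrix is the identity plus the matrix of ones. For $l\ge2$ it is the identity plus $O(\tau^2)$. For small fixed $\tau$ it is invertible in both cases. Hence
\[
I_l(x,\theta)\approx C_l\,y_l(x)
\]
on a smaller chart, with a constant $C_l$ that depends only on $l$ and $\tau$. Applying $X$ and using \eqref{XI}, we find
\[
C_l\,m^{-1/2}\,\theta\cdot\nabla y_l\approx-\tilde v_l/(2m).
\]
The functions $1,\theta^1,\dots,\theta^n$ are linearly independent on any cap. Therefore $\tilde v_l\approx0$ near each point of $\overline\Omega$, and so everywhere.

It follows that $I_l\approx0$. Since $c_l\ne0$ by \eqref{S}, \eqref{rell} gives $y_l\approx0$. For $l=1$, note that $\eta_1'/\eta_1$ has no zeros and equals $1$ on $\Gamma$, so it is positive. Thus $\tilde\eta_l\approx0$ in every case, which completes the induction. We have shown that $\ba\approx\ba'$, and Lemma \ref{alg} proves the theorem.\qed

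\subsection{Proof of Theorem \ref{thm2}}
Here $g$ is fixed. By (A), we can enlarge $\Omega$ slightly to a strictly convex domain $\Omega_1$ with $\diam_g\Omega_1<T$. We may arrange that each geodesic through $\overline\Omega$ meets it in a single segment, possibly a point, and crosses $\partial\Omega_1$ transversally. Parametrize such a geodesic $\gamma$ so that it enters and leaves $\Omega_1$ at times $t_\pm$ with $t_-+t_+=T$. These rays form a compact family.

Let $\varphi$ be the phase of frequency $1$ given by \eqref{init} with $t_*=t_-$. Let $\chi_\pm$ be small bumps at $(t_\pm,\gamma(t_\pm))$. Take
\[
F_1=\sigma\chi_-e^{i\sigma\varphi},\qquad F_0(T-t,x)=\sigma\chi_+e^{-i\sigma\bar\varphi}.
\]
The integrand of $Q_1$ has the exponential factor $e^{-2\sigma\Im\varphi}$. Stationary phase in $x$ gives a full expansion of $Q_1$, whose first coefficient is bounded away from zero.

\medskip\noindent{\bf Step 1. The limits of $m$ and $m'$ agree.}
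Work with the limiting media. Then $Q_1'=Q_1$ is not negligible, so the $g'$-ray from the source meets $\supp\chi_+$. The bump can be arbitrarily small, and it can be centred at any point of the ray with $t$ near $t_+$. Hence the two rays coincide near $t_+$.

Write $g=e^{2\psi}dx^2$. Its geodesics solve $\ddot x=\mathsf A(\dot x)\nabla\psi$, where $\mathsf A(v)=|v|^2\mathrm{Id}-2vv^T$ is invertible for $v\ne0$. Let $\Phi'_t$ be the geodesic flow of $g'$ on $\R^{2n}$. The function $\Phi'_{t_+-t}(\gamma(t),\dot\gamma(t))$ takes the same value at $t_-$ and $t_+$. Integrating its derivative, as in \cite{SU98}, gives
\[
\int_{t_-}^{t_+}d\Phi'_{t_+-t}(\gamma,\dot\gamma)\begin{pmatrix}\mathrm{Id}&0\\0&\mathsf A(\dot\gamma)\end{pmatrix}\begin{pmatrix}0\\\nabla\tilde\psi(\gamma)\end{pmatrix}dt=0.
\]
The exit time $t_+-t$ from $\Omega_1$ is a smooth function of $(\gamma(t),\dot\gamma(t))\in S\overline\Omega$. So the product of the two matrices is a smooth invertible weight. By \eqref{bohr}, $\nabla\tilde\psi=0$. Since $\tilde\psi=0$ outside $\Omega$, the limits agree.

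\medskip\noindent{\bf Step 2. The linear coefficients.}
Let $I_l$ be as in Lemma \ref{compare}. On the part of the ray in $\supp\chi_+$, it equals $\frac12\mathcal I_1(\tilde v_l/m)$, where $\mathcal I_1$ is the transform with weight $1$. By Lemma \ref{compare}(a), the first coefficient in \eqref{lin}, for $j=1$, is $-iI_0$ times the first coefficient of $Q_1''$. Hence $I_0\approx_*0$. Now \eqref{xray} and \eqref{absorb} give $\tilde m\approx0$, and we replace $m'$ by $m$.

Next, Lemmas \ref{coef} and \ref{compare}(b) give $e^{-I_1}\approx1$. So $I_1\approx0$, and $\tilde v_1\approx0$ by \eqref{xray}. Replace $v_1'$ by $v_1$. For $l=2,3,4$ in turn, Lemma \ref{compare}(c) gives $I_l\approx0$ and $\tilde v_l\approx0$ in the same way. We may now assume that $P'=P$.

\medskip\noindent{\bf Step 3. The nonlinear coefficients.}
Take $F_2=F_1$ and $F_0(T-t,x)=\sigma\chi_+e^{-2i\sigma\bar\varphi}$. Then $u_0$ is a beam along the reversed ray, and $Q_2'-Q_2=[u_0,\tilde N(u_1^2)]$. The exponential factor in this integral is $e^{-4\sigma\Im\varphi}$. By Lemma \ref{packet}(a) and stationary phase in $x$, its first coefficient is a nonzero constant times
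\[
\int\tilde\eta_1(\gamma(t))\,a_{u_1}(t)^2\,a_{u_0}(T-t)\,(\det\Im\nabla_x^2\varphi)^{-1/2}\,dt.
\]
Between the two sources, both amplitudes solve homogeneous transport equations. After dividing by a factor that is bounded above and below, we may replace them by the solutions equal to $1$ at $t_-$. The entry point into $\Omega_1$ depends smoothly on $(\gamma(t),\dot\gamma(t))\in S\overline\Omega$. So the integral becomes $\mathcal I_W\tilde\eta_1$ for a scalar weight $W$, with $W$ and $W^{-1}$ bounded in $C^\infty(S\overline\Omega)$.

Lemma \ref{coef} and \eqref{xray} give $\tilde\eta_1\approx0$. After we replace $\eta_1'$ by $\eta_1$, the first coefficient is a multiple of $\mathcal I_W\tilde\eta_2$, so $\tilde\eta_2\approx0$ as well. Lemma \ref{alg} proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm3}}\label{s63}
(i) If only $q$ is changed, then $z=u'-u$ has zero boundary values and solves $Lz=-\tilde qu'+\partial_t^2(\xi(u+u')z)$. Apply \eqref{Ewp} with $j=0$, and absorb the last term, which is possible because $\epsilon_0$ is small. This gives $\delta(\pp,\pp')\le C\|\tilde q\|_{L^2}$. Take $q'=\epsilon^K\chi((x-x_0)/\epsilon)$, where $x_0\in\Omega$ and $\chi$ is a bump with small $C^K$ norm. Then $\|\tilde q\|_{L^\infty}\asymp\epsilon^K$ and $\delta(\pp,\pp')\le C\epsilon^{K+n/2}$. Let $\epsilon\to0$.

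(ii) By finite speed of propagation, a change of $q$ supported in the nonempty open set $\{d_g(\cdot,\Gamma)>T/2\}$ does not affect the boundary data before time $T$.

(iii) Let $y_0,\dots,y_n$ be the vertices of a regular simplex inscribed in the unit sphere, with $y_0=e_1$. Then $y_i\cdot e_1\in\{1,-1/n\}$, so
\begin{equation}\label{simplex}
(y_i+y_j)\cdot e_1\ne0\qquad\text{for all }i,j.
\end{equation}
Let $\Omega$ have a support function that is $C^2$-close to $1$, is at least $1$, and equals $1$ exactly at the $y_i$. Then $\Omega$ is strictly convex and contains the unit ball, and $\Gamma$ touches the unit sphere exactly at the $y_i$. Since $\Omega$ lies in the simplex $\{x:x\cdot y_i<1\text{ for all }i\}$, its inradius is $1$.

Let $T=2+\epsilon$, with $\epsilon$ small and fixed. We use the potentials $q=\chi(x)h(x_n)$ with $|h|\le1$, where $0\le\chi\le1$ is supported in $B(0,\epsilon)$ and equals $1$ on $B(0,\epsilon/2)$. For the coefficients in (iii), $L=(\partial_t+1)(\partial_t^2-\Delta+q)$. So $\Lambda f=\cN_h(\partial_t+1)f$, where $\cN_h$ is the DN map of $\partial_t^2-\Delta+q$.

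Let $u,w$ solve the problem with $q=0$ and Dirichlet data $f,f_*$. Let $u_h$ solve the problem with potential $q$ and data $f$. Green's formula gives $[(\cN_h-\cN_0)f,f_*]_\Gamma=[qu_h,w]$. By finite speed of propagation, only the times $1-\epsilon\le t\le1+2\epsilon$ contribute. In this interval the scattered wave does not reach $\Gamma$.

Choose a cutoff $0\le\psi\le1$ that is supported in $\{|t-1|<3\epsilon,\ |x|<2\epsilon\}$ and equals $1$ on $[1-\epsilon,1+2\epsilon]\times\supp\chi$. Let $G$ be the free forward propagator, and put $\check w(t)=w(T-t)$. Then
\[
[qu_h,w]=\int\mathcal T_h(\psi u)\,\psi\check w\,dx\,dt,\qquad\mathcal T_h=\sum_{j\ge0}(-1)^j\psi q\,(G\psi q)^j.
\]
The series converges on $L^2$, because $G$ has norm $O(\epsilon^2)$ on this time slab. The derivatives $\partial_t$ and $\partial_{x_1}$ commute with $G$ and with $h$. So their iterated commutators with $\mathcal T_h$ are bounded on $L^2$, uniformly in $h$. Put $e_\zeta=e^{i\zeta\cdot(t,x)}$ for $\zeta=(\zeta_0,\dots,\zeta_n)\in\mathbb Z^{1+n}$. Integration by parts gives
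\begin{equation}\label{th}
t_h(\zeta,\zeta'):=\int(\mathcal T_he_\zeta)\,e_{\zeta'}\,dx\,dt=O\bigl((1+|\zeta_0+\zeta_0'|+|\zeta_1+\zeta_1'|)^{-\infty}\bigr).
\end{equation}

Next expand $\psi u=\sum u_\zeta e_\zeta$ and $\psi\check w=\sum w_\zeta e_\zeta$ on a cube of side $2\pi$. By Green's formula, $u_\zeta$ is a constant times $\int_{\Gamma_T}f\,\partial_\nu z_\zeta$, where $z_\zeta$ solves the backward Dirichlet problem with source $\psi e_{-\zeta}$. So $|u_\zeta|/\|f\|_{L^2}$ grows at most polynomially in $\zeta$.

The free backward solution with this source reaches $\Gamma_T$ only at points with $|y|\le1+5\epsilon$, which are close to the $y_i$. For such points, the kernel of the propagator on $\supp\psi$ is conormal to a light cone, with conormal direction close to $(1,y_i)$. So for $\zeta$ outside narrow cones around the lines $\R(1,y_i)$, the free solution is $O(|\zeta|^{-\infty})$ in $C^\infty$ near $\Gamma_T$. By \eqref{wp}, the same is then true of $\partial_\nu z_\zeta$, and hence of $u_\zeta/\|f\|_{L^2}$. The same argument applies to $w_\zeta$, with the lines $\R(1,-y_j)$. The cones become arbitrarily narrow as $\epsilon\to0$.

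If $\zeta$ and $\zeta'$ lie in their respective cones, \eqref{simplex} gives $|\zeta_0+\zeta_0'|+|\zeta_1+\zeta_1'|\ge C^{-1}(|\zeta|+|\zeta'|)$. If only one of them does, its length is comparable to its time component. In all cases \eqref{th} yields
\begin{equation}\label{decay}
|u_\zeta w_{\zeta'}t_h(\zeta,\zeta')|\le C_r(1+|\zeta|+|\zeta'|)^{-r}\|f\|_{L^2}\|f_*\|_{L^2}\qquad\text{for every }r.
\end{equation}

For large $H$, the numbers $t_h(\zeta,\zeta')$ with $|\zeta|,|\zeta'|\le H$ define a continuous map from the functions $h$ to $\R^D$, where $D\asymp H^{2n+2}$. Consider the span of $D+1$ disjoint translates, inside $(-\epsilon/2,\epsilon/2)$, of a bump rescaled to width comparable to $1/D$. By the Borsuk--Ulam theorem, the sphere $\|h\|_{L^\infty}=D^{-K-1}$ in this space contains an $h$ such that $h$ and $-h$ have the same image. The potentials $\pm\chi h$ tend to zero in $C^K$ as $H\to\infty$, and they differ by $2D^{-K-1}$ in $L^\infty$. By \eqref{decay}, their measurement error is $O(H^{-\infty})$. This rules out every H\"older estimate.\qed

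\section{Conclusions}
A nonlinear coefficient without zeros makes the inverse problem for the JMGT equation stable in every geometry. All six coefficients are determined with any H\"older exponent below one, once there is time for a wave to reach every point and return. For general $\xi$, the foliation condition gives the same exponents. The only obstruction is then a change of $c^2/b$ on the interior set where $\rho=\xi=0$.

We have not treated partial data. We also do not know whether uniqueness, up to this gauge, holds in arbitrary geometry when $\xi$ is allowed to vanish.

\appendix
\section{Proof of Proposition \ref{bdry}}

Let $(y,r)$ be local Euclidean boundary normal coordinates, with $r=\operatorname{dist}(x,\Gamma)$, and put $\varrho=|dy_1|$ on $\Gamma$. Solve $\nabla\psi\cdot\nabla\psi=0$ in Taylor series in $r$, with $\psi=y_1+i\varrho r+O(r^2)$. Give the monomial $\sigma^{-l}r^j$ the weight $l+j$. Since $V$ acts only in $t$,
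\[
e^{-i\sigma\psi}Pe^{i\sigma\psi}=-\partial_r^2+2\sigma\varrho\,\partial_r+(\text{terms that lower the weight by at most one}).
\]
If $F$ is homogeneous of weight $j$, the problem $(-\partial_r^2+2\sigma\varrho\partial_r)a=F$, $a|_{r=0}=0$ has a solution of weight $j+2$, given by $\partial_ra=\sum_{l\ge0}(2\sigma\varrho)^{-l-1}\partial_r^lF$.

So the problem $Pu=e^{i\sigma\psi}F$, $u|_{\Gamma_T}=e^{i\sigma y_1}\chi$ can be solved weight by weight, for data in $\cC$ supported in the coordinate patch. By Borel summation and \eqref{wp}, the true solution is $e^{i\sigma\psi}a$ plus a negligible term. In particular, $e^{-i\sigma y_1}\partial_\nu u$ has a full expansion in $\sigma$. We need two cases.
\begin{enumerate}
\item[(a)] If $F=0$, then $a=\chi$ modulo positive weight, and $e^{-i\sigma y_1}\partial_\nu u=\sigma\varrho\chi+O(1)$.
\item[(b)] If $\chi=0$ and $F=r^jG/j!$ modulo higher weight, then $a$ has weight at least $j+2$, and $e^{-i\sigma y_1}\partial_\nu u=-(2\sigma\varrho)^{-j-1}G+O(\sigma^{-j-2})$.
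\end{enumerate}
Take $f=e^{i\sigma y_1}\chi$, where $\chi=\chi_1(t)\chi_2(y)$ and $\chi_1\not\equiv0$ vanishes near $t=0$. The derivatives of $\chi_1$ are linearly independent, and so are those of $\chi_1^2$. Hence if a differential operator in $t$, with coefficients depending on $y$, maps $\chi$ or $\chi^2$ to a function $\approx0$, then its coefficients are $\approx0$ where $\chi_2=1$.

\medskip\noindent\emph{The boundary operator.} By \eqref{taylor}, (a) and Lemma \ref{coef}, $\tilde B\chi\approx0$. So the differences of $b$ and $c^2$ are $\approx0$ on $\Gamma$, and $\tilde\beta\approx0$ there. Since
\[
\cN^{(j)}-\cN'^{(j)}=B^{-1}(\Lambda^{(j)}-\Lambda'^{(j)})+B^{-1}\tilde B\,\cN'^{(j)},
\]
it follows that $\ba\sim\ba'$.

\medskip\noindent\emph{The normal derivatives.} We show by induction that $\partial_r^j\tilde\ba\approx0$ on $\Gamma$ for every $j\ge0$. Suppose this holds for lower orders. Subtract from $\ba'$ the Taylor polynomial of $\tilde\ba$ in $r$ of degree less than $j$, times a cutoff. We may then assume that $\tilde\ba=O(r^j)$. Let $V_j,N_j$ be the operators \eqref{family} with the coefficients $\partial_r^j\tilde\ba|_\Gamma$.

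Let $u,u'$ be the linear solutions with data $f$. Then $P(u'-u)=-\tilde Vu'$, so (b) applies with $G=-V_j\chi$. Lemma \ref{coef} gives $V_j\chi\approx0$. Applying the differential operator $J^{-1}$, we conclude that $\partial_r^j\tilde v_l\approx0$ on $\Gamma$ for $0\le l\le4$.

The quadratic terms $w,w'$ of the solutions vanish on $\Gamma_T$ and solve $Pw=N(u^2)$ and $P'w'=N'(u'^2)$. They are of the above form with $2\sigma$ in place of $\sigma$, and they have weight at least $2$. Moreover,
\[
P(w'-w)=\tilde N(u'^2)+N(u'^2-u^2)-\tilde Vw'.
\]
The last two terms have weight at least $j+2$. So (b) applies with $G=N_j(\chi^2)$, and we obtain $\partial_r^j\tilde\eta_l\approx0$ on $\Gamma$ in the same way. This completes the induction.

\medskip\noindent\emph{The cutoff.} Return to the original $\ba'$. Let $\zeta\in C_c^\infty(-1,1)$ equal $1$ near $0$, and put $\mathbf h_j=\zeta(r\delta^{-1/j})\tilde\ba$. By Taylor's formula and the previous step, all derivatives of $\tilde\ba$ of order at most $j$ are bounded by $C_j\delta^{1-1/j}$ where $r\le\delta^{1/j}$. After enlarging $C_j$, we get
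\[
\|\mathbf h_j\|_{C^i}\le C_j\,\delta^{1-(i+1)/j},\qquad i\le j.
\]
Let $j=j(K)\to\infty$ so slowly that $\delta^{1/j}\to0$ and $C_j\le\delta^{-1/j}$. Then $\mathbf h_j\approx0$ in every $C^i$, and $\ba'-\mathbf h_j$ is the required medium.\qed

\begin{thebibliography}{99}
\bibitem{AUZ} S. Acosta, G. Uhlmann and J. Zhai, Nonlinear ultrasound imaging modeled by a Westervelt equation, \emph{SIAM J. Appl. Math.} 82 (2022), 408--426.
\bibitem{Bo} J. Bohr, Stability of the non-abelian X-ray transform in dimension $\ge3$, \emph{J. Geom. Anal.} 31 (2021), 11226--11269.
\bibitem{BLOS} L. Busch, M. Lassas, L. Oksanen and M. Salo, On exponential instability of an inverse problem for the wave equation, arXiv:2506.23559.
\bibitem{CLOP} X. Chen, M. Lassas, L. Oksanen and G. P. Paternain, Detection of Hermitian connections in wave equations with cubic non-linearity, \emph{J. Eur. Math. Soc.} 24 (2022).
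\bibitem{CLZ} X. Chen, S. Lu and R. Zhang, Stable inversion of potential in nonlinear wave equations with cubic nonlinearity, \emph{Math. Ann.} 392 (2025), 4283--4314.
\bibitem{CHS} G. Covi, M. V. de Hoop and M. Salo, Propagation of singularities and inverse problems for the viscoacoustic wave equation, arXiv:2603.24497.
\bibitem{FO} A. Feizmohammadi and L. Oksanen, Recovery of zeroth order coefficients in non-linear wave equations, \emph{J. Inst. Math. Jussieu} 21 (2022), 367--393.
\bibitem{FQZZ} S.-R. Fu, D. Qiu, T. Zheng and T. Zhou, Stable determination of coefficients for the nonlinear third-order acoustic equations, arXiv:2609.12974.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem{KKL} A. Katchalov, Y. Kurylev and M. Lassas, \emph{Inverse Boundary Spectral Problems}, Chapman and Hall/CRC, 2001.
\bibitem{KRS} H. Koch, A. R\"uland and M. Salo, On instability mechanisms for inverse problems, \emph{Ars Inven. Anal.} (2021).
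\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, \emph{Invent. Math.} 212 (2018), 781--857.
\bibitem{LLPT1} M. Lassas, T. Liimatainen, V. Pohjola and T. Tyni, Gaussian beam interactions and inverse source problems for nonlinear wave equations, arXiv:2510.11494.
\bibitem{LLPT2} M. Lassas, T. Liimatainen, L. Potenciano-Machado and T. Tyni, Stability and Lorentzian geometry for an inverse problem of a semilinear wave equation, \emph{Anal. PDE} 18 (2025), 1065--1118.
\bibitem{LU} J. M. Lee and G. Uhlmann, Determining anisotropic real-analytic conductivities by boundary measurements, \emph{Comm. Pure Appl. Math.} 42 (1989), 1097--1112.
\bibitem{Ma} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, \emph{Inverse Problems} 17 (2001), 1435--1444.
\bibitem{Mo} C. Montalto, Stable determination of a simple metric, a covector field and a potential from the hyperbolic Dirichlet-to-Neumann map, arXiv:1205.6425.
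\bibitem{PSUZ} G. P. Paternain, M. Salo, G. Uhlmann and H. Zhou, The geodesic X-ray transform with matrix weights, \emph{Amer. J. Math.} 141 (2019), 1707--1750.
\bibitem{Q1} D. Qiu, X. Xu, Y. Ye and T. Zhou, Inverse boundary value problems of determining nonlinear coefficients for the JMGT equation, arXiv:2603.14194.
\bibitem{Q2} D. Qiu, X. Xu, Y. Ye and T. Zhou, Gauge symmetry and uniqueness in inverse problems for the JMGT equation, arXiv:2604.28023.
\bibitem{Ra} J. Ralston, Gaussian beams and the propagation of singularities, in \emph{Studies in Partial Differential Equations}, MAA Stud. Math. 23, 1982, 206--248.
\bibitem{SU98} P. Stefanov and G. Uhlmann, Rigidity for metrics with the same lengths of geodesics, \emph{Math. Res. Lett.} 5 (1998), 83--96.
\bibitem{SU09} P. Stefanov and G. Uhlmann, Linearizing non-linear inverse problems and an application to inverse backscattering, \emph{J. Funct. Anal.} 256 (2009), 2842--2866.
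\bibitem{SUV} P. Stefanov, G. Uhlmann and A. Vasy, Boundary rigidity with partial data, \emph{J. Amer. Math. Soc.} 29 (2016), 299--332.
\bibitem{UZ} G. Uhlmann and J. Zhai, Determination of hyperelastic parameters with non-trapping wavespeeds, arXiv:2609.19594.
\bibitem{We} M. Wendels, Stable determination of the nonlinear parameter in the non-diffusive Westervelt equation from the Dirichlet-to-Neumann map, arXiv:2510.02553.
\end{thebibliography}

\end{document}
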